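# Short proofs of Defant's theorems on valid hook configurations and Motzkin intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant proved that a certain map is a bijection from the valid hook configurations of 312-avoiding permutations to the intervals of a poset on Motzkin paths. We give a short proof from the definitions. Once the lower path is fixed, both sides are described by the same inequalities $q_k\ge p_k$. The same starting point gives a direct proof of his second principal theorem, on the patterns 132 and 231 and Motzkin–Tamari intervals. This includes the algebraic degree and the exact asymptotics, and needs no computer algebra.

## 1. The theorems

### Definitions

Let $\pi\in S_n$. A *record* of $\pi$ is a left-to-right maximum. A *descent* is an index $i$ with $\pi_i>\pi_{i+1}$. For $i<j$ and $\pi_i<\pi_j$, the *hook* $(i,j)$ runs up from $(i,\pi_i)$ to $(i,\pi_j)$ and then right to $(j,\pi_j)$.

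A *valid hook configuration* consists of $\pi$ and one hook $(i,j)$ for each descent $i$, subject to two conditions:

- no point $(k,\pi_k)$ lies directly above a hook;
- hooks are disjoint, except that one may end where another starts.

Let $\mathrm{VHC}_n(\sigma)$ be the set of configurations whose permutation lies in $S_n$ and avoids $\sigma$.

A *Motzkin path* has steps $U=(1,1)$, $D=(1,-1)$ and $E=(1,0)$, starts and ends at height 0, and never goes below height 0. Its $U$'s and $D$'s are matched like parentheses. Its *class* is the word obtained by deleting its $D$'s. Let $\lambda_k(P)$ be the length of the shortest Motzkin subpath of $P$ that begins with its $k$th non-$D$ letter. (Defant's "longevity" is $\lambda_k-2$.)

For paths of the same length and class, write

- $P\le_C Q$ if $P$ lies weakly below $Q$;
- $P\le_T Q$ if $\lambda_k(P)\le\lambda_k(Q)$ for all $k$.

On paths of length $m$, these orders define the posets $\mathcal M^C_m$ and $\mathcal M^T_m$. We write $\mathrm{Int}$ for the set of pairs $(P,Q)$ with $P\le Q$.

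### Defant's map

Take a configuration in $\mathrm{VHC}_n(312)$. No hook can start at the entry $n$, so $\pi_n=n$. Let $R_0,\dots,R_\ell$ be the record points from right to left, and put $R_{\ell+1}=(0,0)$. For $1\le k\le\ell$:

- let $X_k=U$ if a hook ends at $R_{k-1}$, and $X_k=E$ otherwise;
- let $\gamma_k$ count the points horizontally strictly between $R_{k-1}$ and $R_k$;
- let $\gamma'_k$ count the points vertically strictly between $R_k$ and $R_{k+1}$.

Defant's map $\Phi$ sends the configuration to
$$(\Lambda,\Lambda')=\bigl(X_1D^{\gamma_1}\cdots X_\ell D^{\gamma_\ell},\ X_1D^{\gamma'_1}\cdots X_\ell D^{\gamma'_\ell}\bigr).$$
In [4] the numbers $\gamma_k,\gamma_k'$ appear as column and row sums of a matrix. In plain terms, $\Lambda$ scans the positions $n,\dots,2$ and $\Lambda'$ scans the values $n-1,\dots,1$. Each writes $D$ at the non-records and $X_1,\dots,X_\ell$ at the records.

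The main theorem is the following.

**Theorem A** ([4, Theorem 4.2]). *For $n\ge1$, the map $\Phi$ is a bijection $\mathrm{VHC}_n(312)\to\mathrm{Int}(\mathcal M^C_{n-1})$.*

We also prove the other principal result of [4].

**Theorem B** ([4, Theorem 5.1]). *For $n\ge1$, the sets $\mathrm{VHC}_n(132)$, $\mathrm{VHC}_n(231)$ and $\mathrm{Int}(\mathcal M^T_{n-1})$ have the same size $a_n$. The series $1+\sum_{n\ge1}a_nx^n$ is algebraic of degree 5, and*
$$a_n\sim\frac{\beta}{\sqrt\pi}\,\frac{\rho^n}{n^{5/2}}.$$
*Here $\rho\approx4.6589$ is the unique real root of $256X^3-645X^2-2112X-2048$, and $\beta\approx0.8058$ is the unique positive root of $41472X^6-34749X^4+5472X^2-256$.*

### Previous proofs

Defant proves Theorem A by encoding a permutation as a matrix with a forbidden $2\times2$ pattern. Surjectivity uses an existence lemma for such matrices with prescribed row and column sums [5, Lemma 5.2]. Injectivity uses an infinite descent through the entries of two matrices. I know of no other proof. In particular, Sankar [9] uses Theorem A as an input.

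For Theorem B, Defant imports the equivalence of 132 and 231 from [6]. He obtains a quintic equation from a discriminant, compares it with Fang's equation for the intervals [7], and expands the relevant branch at its singularity. Sankar [9, §§5–7] later proved the equality for 132 bijectively. She uses sliding operators to inject $\mathrm{VHC}_n(132)$ into $\mathrm{VHC}_n(312)$, applies $\Phi$, and identifies the image.

### What is new

1. **Sections 2 and 3 prove Theorem A for Defant's own map.** The matrices, the existence lemma and the infinite descent are replaced by one forced left-to-right construction, which gives existence and uniqueness together.
2. **Section 4 gives a direct bijection for Theorem B.** It treats 132 and 231 at once and uses neither sliding operators nor Theorem A.
3. **Section 5 does the enumeration by hand.** It also gives the following formula, which I have not seen stated before:
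$$a_n=\frac{2}{n(n+1)}\sum_{k\ge0}\binom{2n}{k}\binom{n+1}{2k+2}.\tag{1}$$

Several ingredients are known ideas, and each is proved here in the form needed. Reading hooks as parentheses is due to Sankar [9, §2]. Rebuilding a permutation greedily from its records goes back to Simion and Schmidt [10], and Axelrod-Freed [1] used it for reduced hook configurations. The recursion for lower sets in Section 4 is the Motzkin form of the Tamari recursion of Chapoton and of Châtel and Pons (see [3], and also [7]). Section 5 uses the differentiation method of [2], as Fang does.

Sections 2–4 quote no results. Section 5 quotes only textbook facts on Lagrange inversion, field degrees and singularity analysis.

## 2. Hooks are parentheses

We index a path of length $n-1$ backwards, as $P=P_nP_{n-1}\cdots P_2$, so that the letter $P_j$ belongs to position $j$ of the permutation. Say that a Motzkin path $P$ *fits* $\pi\in S_n$ if

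**(a)** $P_j=D$ exactly when $\pi_{j-1}>\pi_j$;

**(b)** whenever $P_j=U$ is matched with $P_{i+1}=D$, we have $\pi_j>\pi_i,\dots,\pi_{j-1}$.

**Lemma 1.** *Replacing each matched pair $P_j,P_{i+1}$ by the hook $(i,j)$ is a bijection from the paths that fit $\pi$ to the valid hook configurations on $\pi$.*

*Proof.* The inequalities in (b) say exactly that $(i,j)$ is a hook with no point above it. Consider two such hooks $(i,j)$ and $(i',j')$ with $i<i'$.

- If $j\le i'$, they are disjoint or meet in the permitted way.
- If $j'<j$, the second lies strictly under the first, so they are disjoint.
- If $i'<j\le j'$, then $\pi_{i'}<\pi_j\le\pi_{j'}$. Both hooks contain $(i',\pi_j)$, which is forbidden.

Also $j>i+1$ when $i$ is a descent. So a choice of one such hook per descent is valid exactly when the pairs $\{i+1,j\}$ form a noncrossing partial matching of $\{2,\dots,n\}$. Writing $U$ at each $j$, $D$ at each $i+1$ and $E$ elsewhere identifies noncrossing partial matchings with Motzkin paths. ∎

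## 3. Proof of Theorem A

Fix a Motzkin path $P=P_n\cdots P_2$, and let $p_1<\dots<p_\ell$ be the indices of its non-$D$ letters. Put $p_0=1$. We show that the configurations with $\Lambda=P$ and the paths $Q\ge_CP$ are both encoded by the integer sequences satisfying
$$q_1<\dots<q_\ell\le n,\qquad q_k\ge p_k\quad(1\le k\le\ell).\tag{2}$$

**Step 1: the hooks.** Let $\pi$ avoid 312. An entry $\pi_j$ with $j\ge2$ is a record exactly when $\pi_{j-1}<\pi_j$, since an earlier entry larger than $\pi_j$ would then form a 312 with $\pi_{j-1},\pi_j$. So (a) says that the records are at positions $p_0,\dots,p_\ell$. Condition (b) is then automatic, because every $U$ sits at a record.

The path given by Lemma 1 is therefore $\Lambda$. In particular $\Lambda$ is always a Motzkin path, and the configurations with $\Lambda=P$ correspond to the 312-avoiding permutations with record positions $p_0,\dots,p_\ell$.

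**Step 2: the permutations.** For such a permutation, put $q_k=\pi_{p_{k-1}}+1$ for $1\le k\le\ell$. These are the indices of the non-$D$ letters of $\Lambda'$. They satisfy (2), because the records increase to $n$ and the first $p_k-1$ entries are all at most $q_k-1$.

Conversely, take a sequence satisfying (2), and put $p_{\ell+1}=q_{\ell+1}=n+1$. Fill in $\pi$ from left to right. For $k=1,\dots,\ell+1$, every choice is forced:

- Position $p_{k-1}$ must receive $q_k-1$, which exceeds all earlier entries.
- A position $j$ with $p_{k-1}<j<p_k$ must receive the *largest* unused value below $q_k-1$, since a skipped value would appear later and complete a 312. An unused value below $q_k-1$ exists, because only $j-1<p_k-1\le q_k-1$ values have been used and $q_k-1$ is one of them.

The result is a permutation with the prescribed records. It avoids 312, since no later entry has a value between a non-record and the largest entry preceding that non-record. So each sequence (2) comes from exactly one permutation.

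**Step 3: the upper paths.** A word $Q=Q_n\cdots Q_2$ with the same class as $P$ is determined by the indices $q_1<\dots<q_\ell$ of its non-$D$ letters. Let $u(r)$ count the $U$'s among the first $r$ letters of the class. A prefix of length $s$ with $r$ non-$D$ letters ends at height $u(r)+r-s$, which is strictly increasing in $r$.

Hence $Q$ lies weakly above $P$ exactly when each prefix of $Q$ has at least as many non-$D$ letters as the corresponding prefix of $P$. This says that $q_k\ge p_k$ for all $k$. Such a $Q$ is automatically a Motzkin path, since it stays weakly above $P$ and has the same endpoint. So the paths $Q\ge_CP$ also correspond to the sequences (2).

Thus, for each $P$, the map $\Phi$ sends the configurations with $\Lambda=P$ bijectively to the intervals $(P,Q)$. ∎

*Example.* Take $P=UEUDDUDE$ and $Q=UEUDDUED$. Then $p=(2,4,7,8,9)$ and $q=(3,4,7,8,9)$. The records $2,3,6,7,8,9$ go in positions $1,2,4,7,8,9$, and the forced filling gives $\pi=231654789$. The matched pairs of $P$ give the hooks $(2,4)$, $(4,9)$ and $(5,7)$.

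## 4. The bijection for Theorem B

An *arch* is a path $UP'D$ with $P'$ a Motzkin path. A *prime* is an arch or the single step $E$. Every Motzkin path is uniquely a concatenation of primes, which we call its prime factors.

A *labelling* of a Motzkin path assigns integers to its vertices, starting with 0, so that

**(a′)** the label rises by 1 along each $U$ or $E$, and does not rise along any $D$;

**(b′)** in every subpath that is an arch, the first vertex has a smaller label than all the other vertices.

Labels are nonnegative, as one sees by following the prime factors in order. We show that labelled paths encode all three sets in Theorem B.

**Lemma 2.** *For $\sigma\in\{132,231\}$, the set $\mathrm{VHC}_n(\sigma)$ is in bijection with the labelled Motzkin paths of length $n-1$.*

*Proof.* Read $\pi_n,\dots,\pi_1$ into a stack. Each new entry removes all smaller entries and is then placed on top. Let $h_i$ be the number of entries beneath $\pi_i$ when it is placed. The sequence $h(\pi)=(h_n,\dots,h_1)$ is nonnegative, starts with 0, and rises by at most 1 at each step. Call such integer sequences *admissible*, and include the empty sequence.

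Each admissible sequence comes from exactly one $\sigma$-avoiding permutation. Indeed, if $\pi=L\,n\,R$, then
$$h(\pi)=\bigl(h(R),\ 0,\ h(L)+1\bigr).$$
Every nonempty admissible sequence splits uniquely in this way, at its last zero. Moreover, $\pi$ avoids 132 (respectively 231) exactly when $L$ and $R$ do and all entries of $L$ are larger (respectively smaller) than all entries of $R$. The claim follows by induction.

For $i<j$ we have
$$\pi_j>\pi_i,\dots,\pi_{j-1}\iff h_j<h_i,\dots,h_{j-1},$$
because both sides say that $\pi_j$ is still on the stack after $\pi_i$ is placed. Write $h_n,\dots,h_1$ on the successive vertices of $P$, so that $P_j$ leads from $h_j$ to $h_{j-1}$. The equivalence turns (a) into (a′) and (b) into (b′). So $P$ fits $\pi$ exactly when $h(\pi)$ is a labelling of $P$. Every labelling is admissible, and Lemma 1 finishes the proof. ∎

**Lemma 3.** *For each Motzkin path $P$, there is a bijection from the labellings of $P$ to the paths $Q\le_TP$ under which the last label equals the number of prime factors of $Q$.*

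*Proof.* We use induction on the length. The empty path and $E$ are immediate.

*Case 1: $P=P'P''$, where $P'$ is prime and $P''$ is nonempty.* A labelling of $P$ is a labelling of $P'$ followed by a shifted labelling of $P''$, and the last labels add. It therefore suffices to show that the paths $Q\le_TP$ are exactly the products $Q'Q''$ with $Q'\le_TP'$ and $Q''\le_TP''$.

Such products clearly satisfy $Q\le_TP$. Conversely, given $Q\le_TP$, cut $Q$ just before the non-$D$ letter corresponding to the first letter of $P''$. The length of a Motzkin path is its number of $E$'s plus twice its number of $U$'s. So an arch of $Q$ crossing the cut would be longer than the corresponding arch of $P$, which lies inside $P'$. This is impossible, so the cut is at height 0. The two pieces have the classes, and hence the lengths, of $P'$ and $P''$, and they inherit the inequalities on $\lambda$.

*Case 2: $P=UP'D$.* A labelling of $P$ consists of 0, then a labelling of $P'$ raised by 1, then a last label $c$. If the labelling of $P'$ ends in $k$, the allowed values are $c=1,\dots,k+1$.

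A path $Q$ with the class of $P$ is uniquely $UQ'DQ''$ with $Q',Q''$ Motzkin paths. Its $\lambda$-sequence is $|Q'|+2$ followed by the $\lambda$-sequence of $Q'Q''$. The inequality $\lambda_1(Q)\le\lambda_1(P)=|P|$ always holds, so
$$Q\le_TP\iff Q'Q''\le_TP'.$$
A path with $k$ prime factors has exactly $k+1$ splittings $Q'Q''$. The resulting paths $UQ'DQ''$ have $1,\dots,k+1$ prime factors, each number occurring once. Apply the bijection for $P'$, and then choose the splitting that gives $c$ prime factors. ∎

Lemmas 2 and 3 give bijections from $\mathrm{VHC}_n(132)$ and $\mathrm{VHC}_n(231)$ to $\mathrm{Int}(\mathcal M^T_{n-1})$.

## 5. The enumeration in Theorem B

### The generating function

Let $F(t)\in\mathbb Q[t][[x]]$ count labelled paths, with $x$ marking the length and $t$ the last label. Then $A:=\sum_{n\ge1}a_nx^n=xF(1)$. By Case 2 above, enclosing a path in an arch replaces $t^k$ by $x^2(t+\dots+t^{k+1})$. Splitting off the first prime factor gives
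$$F(t)=1+\Bigl(xt+x^2t\,\frac{tF(t)-F(1)}{t-1}\Bigr)F(t).$$
With $y=xtF(t)$, this rearranges to
$$A=y+(t-1)\Bigl(1+\frac1y-\frac1{xt}\Bigr).\tag{3}$$
Differentiating with respect to $t$ gives
$$0=\frac{\partial y}{\partial t}\Bigl(1-\frac{t-1}{y^2}\Bigr)+1+\frac1y-\frac1{xt^2}.\tag{4}$$

Since $x$ divides $y$, the equation $T=1+y(T)^2$ determines a power series $T=1+O(x^2)$ coefficient by coefficient. Put $w=y(T)=x+O(x^2)$, so that $T=1+w^2$.

Equations (3) and (4) hold in $\mathbb Q[t,t^{-1}]((x))$, so we may substitute $t=T$. Equation (4) becomes $1+1/w=1/(xT^2)$. Then (3) becomes $A=w+w^2(1+1/w)(1-T)$. Therefore
$$w=x\,\phi(w),\quad\text{where }\phi(z)=(1+z)(1+z^2)^2,\qquad\text{and}\qquad A=w-w^3-w^4.\tag{5}$$

### The degree

By (5), $x$ and $A$ are rational functions of $w$ of degrees 5 and 4. So $\mathbb R(w)$ has degree 5 over $\mathbb R(x)$ and degree 4 over $\mathbb R(A)$. Its degree over $\mathbb R(x,A)$ divides both numbers and hence equals 1. Thus $A$, and with it $1+A$, has degree exactly 5 over $\mathbb R(x)$.

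### The coefficients

We have
$$\frac1z-\frac{\phi'(z)}{\phi(z)}=\frac{1-3z^2-4z^3}{z(1+z)(1+z^2)}.\tag{6}$$
At $z=w$, the left side is $x^{-1}\,dx/dw$ and the numerator on the right is $dA/dw$. Hence $x\,dA/dx=w(1+w)(1+w^2)$. Adding $A$ gives
$$\sum_{n\ge1}(n+1)a_nx^n=2w+w^2.\tag{7}$$
Lagrange inversion states that $n[x^n]H(w)=[z^{n-1}]H'(z)\phi(z)^n$. It yields
$$n(n+1)a_n=2\,[z^{n-1}](1+z)^{n+1}(1+z^2)^{2n},$$
which is (1). The first values are $1,1,2,5,14,43,140,477$.

### The asymptotics

We use the following standard consequence of singular inversion and transfer [8, Theorems VI.6 and VI.4].

> Let $\phi$ be a polynomial of degree at least 2 with nonnegative coefficients and $\phi(0),\phi'(0)>0$, and let $w=x\phi(w)$. Let $\tau>0$ solve $\phi(\tau)=\tau\phi'(\tau)$. For every polynomial $H$ with $H'(\tau)\ne0$,
> $$[x^n]H(w)\sim H'(\tau)\sqrt{\frac{\phi(\tau)}{2\pi\phi''(\tau)}}\;\Bigl(\frac{\phi(\tau)}{\tau}\Bigr)^{n}n^{-3/2}.$$

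By (6), our $\tau\approx0.45541$ satisfies $4\tau^3+3\tau^2=1$. Differentiating (6) at $\tau$ gives
$$\frac{\phi''(\tau)}{\phi(\tau)}=\frac{6(1+2\tau)}{(1+\tau)(1+\tau^2)}.$$
So (7) gives $a_n\sim\beta\rho^n/(\sqrt\pi\,n^{5/2})$, where $\beta>0$ and
$$\rho=\frac{(1+\tau)(1+\tau^2)^2}{\tau},\qquad\beta^2=\frac{(1+\tau)^3(1+\tau^2)}{3(1+2\tau)}.$$

It remains to check that these are the constants in Theorem B. The cubic $4z^3+3z^2-1$ has one real root and no rational root, so $\mathbb Q(\tau)$ is a cubic field with one real embedding. Using $1/\tau=4\tau^2+3\tau$ and $3/(1+2\tau)=8\tau^2+2\tau-1$, we find
$$16\rho=17+84\tau+93\tau^2,\qquad288\beta^2=97+148\tau+109\tau^2.$$
In the basis $1,\tau,\tau^2$, multiplication by these two numbers has the matrices
$$\begin{pmatrix}17&84&93\\ 93/4&17&57/4\\ 57/16&93/4&101/16\end{pmatrix},\qquad\begin{pmatrix}97&148&109\\ 109/4&97&265/4\\ 265/16&109/4&757/16\end{pmatrix}.$$
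Their characteristic polynomials are
$$Y^3-\tfrac{645}{16}Y^2-2112Y-32768,\qquad Y^3-\tfrac{3861}{16}Y^2+10944Y-147456.$$
Substituting $Y=16\rho$ and $Y=288\beta^2$, and dividing by 16 and 576 respectively, gives the two equations in Theorem B. Both $\rho$ and $\beta^2$ are irrational and so generate $\mathbb Q(\tau)$. Each of the two cubics therefore has just one real root. This completes the proof of Theorem B. ∎
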